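\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ga}{\gamma}
\newcommand{\Isom}{\operatorname{Isom}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The Delorme--Guichardet theorem for groupoids]
{A short proof of the Delorme--Guichardet theorem for measured groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Anantharaman-Delaroche's theorem that an ergodic
$r$-discrete measured groupoid has property $T$ exactly when its first
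cohomology vanishes for every representation. The invariant section of an
affine action is obtained pointwise, from one equivariant Borel map between
two Hilbert spaces. The argument needs no selection theorem, and neither
discreteness nor ergodicity.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Delorme \cite{del} and Guichardet \cite{gui}, a second
countable locally compact group has Kazhdan's property $T$ if and only if
each of its affine isometric actions on a Hilbert space fixes a point.
Zimmer \cite{zi} defined property $T$ for ergodic actions and measured
equivalence relations. Answering a question of Gaboriau,
Anantharaman-Delaroche \cite[Theorems 4.8 and 4.12]{ad} extended the fixed
point characterization to ergodic $r$-discrete measured groupoids. The
purpose of this note is to give a simpler proof of her theorem.

The reader may keep in mind the groupoid of a nonsingular action of a group
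$\Gamma$ on $(X,\mu)$. A representation is then a Borel cocycle $L(x,g)$ of
unitary operators of a Hilbert space $H$. The group $H^1$ classifies the Borel
cocycles of affine isometries $\alpha(x,g)v=L(x,g)v+b(x,g)$ with linear
part $L$. It vanishes when every such $\alpha$ has an invariant section, that
is, a Borel map $\xi:X\to H$ with $\alpha(x,g)\xi(g^{-1}x)=\xi(x)$ almost
everywhere. We prove the following statement, in which the groupoid need not
be ergodic or $r$-discrete.

\begin{thm*}[\ref{suf} and \ref{nec}]
A measured groupoid $G$ has property $T$ if and only if $H^1(G,L)=0$ for
every representation $L$, or equivalently, if and only if every action of $G$
by affine isometries on a Hilbert bundle has an invariant section.
\end{thm*}

The harder half is the vanishing of $H^1$. Following Serre's proof for groups
\cite{hv}, the proof in \cite{ad} applies property $T$ to the representations
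built from Gaussian kernels. It deduces that $b$ is bounded along the fibres of
the reduction of $G$ to some set of positive measure. A separate theorem
\cite[Theorem 3.19]{ad} then converts this bound into an invariant section.
There the cocycle is modified by means of Ramsay's $\sigma$-compact topologies
\cite{ra:topo} and the Federer--Morse selection lemma, its orbits are
enumerated by Borel sections, and their circumcentres are located with von
Neumann's selection theorem. The later treatments known to us concern
probability measure preserving groupoids and also go through a boundedness
criterion on a set of positive measure. They are Lupini's relative
version \cite{lu}, and the cocycle-free account of Carderi, Giraud and
Le Ma\^{\i}tre for equivalence relations \cite{cgl}.

We dispense with this passage altogether. Let $K$ be the Hilbert space generated by
vectors $\phi(v)$, $v\in H$, with
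$\langle\phi(v),\phi(w)\rangle=e^{-\|v-w\|^2}$, and let $\pi$ be the natural
unitary representation of $\Isom(H)$ on $K$. A \emph{single} non-zero vector
$\eta\in K$ already determines a bounded subset of $H$, namely the set where
$|\langle\eta,\phi(\cdot)\rangle|$ exceeds half of its supremum. Taking the
circumcentre of this set gives a statement in which no groupoid appears.

\begin{prop*}[\ref{key}]
There is a Borel map $Z:K\setminus\{0\}\to H$ such that
$Z(\pi(g)\eta)=gZ(\eta)$ for every $g\in\Isom(H)$.
\end{prop*}

If $\eta$ is an invariant unit section for $\pi\circ\alpha$, then
$Z\circ\eta$ is an invariant section for $\alpha$. So we never estimate $b$,
reduce to a set of positive measure, or enumerate an orbit. For the other half
of the theorem we write down a suitable cocycle as a direct sum of
coboundaries. This replaces the topological vector spaces of sections and the
open mapping theorem used in \cite{ad}.

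The tools themselves are classical. The Gaussian kernel goes back to
Schoenberg \cite{sch}, and its use for property $T$ to Delorme; the decay of its
coefficients at infinity is part of Serre's argument. The circumcentre lemma is
in \cite{hv}, and Borel families of circumcentres occur in
\cite[Lemma 3.18]{ad} and \cite{ah}. Passing from a function or a measure to
the centre of a superlevel set is a familiar device in non-positive curvature.
Summing coboundaries of almost invariant vectors is a standard argument for
groups (see \cite{aw} and \cite[Chapter 2]{bhv}). What we add is the map $Z$
and its pointwise use, which to our knowledge have not appeared in this context.

Section 2 fixes the terminology. The map $Z$ is constructed in Section 3 and
the theorem is proved in Section 4. Section 5, which is not needed for the
theorem, gives short proofs of two further results of \cite{ad}, again without
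discreteness. No result of \cite{ad} is used, and its numbering is that of the
arXiv version. All Borel spaces are standard and all Hilbert spaces separable.

\section{Preliminaries}

\subsection{Measured groupoids}
Let $G$ be a Borel groupoid with unit space $X$, range and source maps $r,s$,
and fibres $G^x=r^{-1}(x)$. A \emph{Haar system} is a Borel family of measures
$\lambda^x$ on $G^x$ such that $\ga\lambda^{s(\ga)}=\lambda^{r(\ga)}$ for all
$\ga$, and such that some positive Borel function $h$ satisfies
$\lambda^x(h)=1$ for all $x$. We call $G$ a \emph{measured groupoid} when it
carries a Haar system and a probability measure $\mu$ on $X$ for which
$\nu=\int\lambda^x\,d\mu(x)$ is equivalent to its image under inversion. In
the $r$-discrete case the $\lambda^x$ are the counting measures.

If $U\subset X$ is a conull Borel set, then $G|_U=r^{-1}(U)\cap s^{-1}(U)$ is
$\nu$-conull, and is called an \emph{inessential reduction}. As usual, $G$ may
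be replaced by such a reduction at any time. Up to this operation, the above
definition agrees with the one by invariant measure classes
(\cite{ha}; see \cite[Section 2.2]{ad}).

\subsection{Representations and cocycles}
A \emph{Hilbert bundle} $\h=(\h(x))_{x\in X}$ is a Borel field of Hilbert
spaces, complex unless otherwise stated. If all the fibres have the same
dimension, the Gram--Schmidt process identifies $\h$ with a constant bundle. A
\emph{representation} $L$ of $G$ in $\h$ is a Borel family of unitary (in the
real case, orthogonal) operators $L(\ga):\h(s(\ga))\to\h(r(\ga))$ which is
multiplicative on an inessential reduction. We always pass to this reduction,
so that $L(\ga\delta)=L(\ga)L(\delta)$ for all composable pairs.

An \emph{$L$-cocycle} is a Borel map $\ga\mapsto b(\ga)\in\h(r(\ga))$ such that
\begin{equation}\label{coc}
b(\ga\delta)=b(\ga)+L(\ga)b(\delta)
\end{equation}
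for $\nu$-almost every $\ga$ and $\lambda^{s(\ga)}$-almost every $\delta$.
It is \emph{strict} if \eqref{coc} holds for all composable pairs, which
means that the affine isometries $\alpha(\ga)v=L(\ga)v+b(\ga)$ form an action
of $G$. Every Borel section $\xi$ of $\h$ gives a strict cocycle
$$c_L(\xi)(\ga)=\xi(r(\ga))-L(\ga)\xi(s(\ga)).$$
A cocycle equal almost everywhere to some $c_L(\xi)$ is a \emph{coboundary},
and $H^1(G,L)$ is the quotient of the cocycles by the coboundaries. The
equality $b=c_L(\xi)$ says precisely that $\xi$ is an invariant section for
$\alpha$.

The following lemma serves only to discard null sets. It is due to Ramsay
\cite[Lemma 5.2 and Theorem 5.1]{ra:virt}, and we include the proof for
completeness.

\begin{lem}\label{null}
\textup{(a)} A conull Borel set $S\subset G$ which is closed under
multiplication contains an inessential reduction.

\textup{(b)} Every $L$-cocycle is almost everywhere equal to one which is
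strict on an inessential reduction.
\end{lem}

\begin{proof}
(a) The set $S'=S\cap S^{-1}$ is conull, hence so is
$U=\{x:\lambda^x(G\setminus S')=0\}$. If $\ga\in G|_U$, then both $\delta$ and
$\ga\delta$ lie in $S'$ for $\lambda^{s(\ga)}$-almost every $\delta$. Thus
$\ga=(\ga\delta)\delta^{-1}\in S$.

(b) Let $S$ be the set of $\ga$ for which
$\delta\mapsto b(\ga\delta)-L(\ga)b(\delta)$ is $\lambda^{s(\ga)}$-almost
everywhere constant. Let $b'(\ga)$ be this constant, and put $b'=0$ off $S$.
By Fubini's theorem $S$ and $b'$ are Borel, and by \eqref{coc} the set $S$ is
conull and $b'=b$ almost everywhere. For composable $\ga_1,\ga_2\in S$ and
almost every $\delta$,
$$b(\ga_1\ga_2\delta)=b'(\ga_1)+L(\ga_1)b'(\ga_2)+L(\ga_1\ga_2)b(\delta).$$
So $\ga_1\ga_2\in S$ and $b'(\ga_1\ga_2)=b'(\ga_1)+L(\ga_1)b'(\ga_2)$. Now
apply (a).
\end{proof}

\section{An equivariant map from the Gaussian space}

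In this section $H$ is a real or complex Hilbert space, and $\Isom(H)$ is its
group of surjective isometries.

\subsection{The centre of a function}
Let $\cF$ be the set of bounded continuous functions $f:H\to[0,+\infty)$, not
identically zero, such that $f(v)\to0$ as $\|v\|\to\infty$.

\begin{lem}\label{centre}
There is a map $z:\cF\to H$ with the following properties.
\begin{itemize}
\item[(i)] $z(f\circ g^{-1})=gz(f)$ for $f\in\cF$ and $g\in\Isom(H)$.
\item[(ii)] If $(f_y)$ is a family in $\cF$ indexed by a Borel space, and
$y\mapsto f_y(v)$ is Borel for each $v\in H$, then $y\mapsto z(f_y)$ is Borel.
\end{itemize}
\end{lem}

\begin{proof}
The set $B_f=\{v:f(v)>\frac12\sup f\}$ is non-empty, open and bounded. Hence
$$R_f(u)=\sup_{v\in B_f}\|u-v\|^2$$
is finite and continuous on $H$. Take the supremum over $v\in B_f$ in the
parallelogram identity
$$\|u-u'\|^2+4\big\|\tfrac{u+u'}2-v\big\|^2=2\|u-v\|^2+2\|u'-v\|^2.$$
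This gives $\|u-u'\|^2\le 2R_f(u)+2R_f(u')-4\inf R_f$. So $R_f$ has a unique
minimum point $z(f)$, and every minimizing sequence converges to it. Since
$B_{f\circ g^{-1}}=gB_f$, uniqueness gives (i).

Fix a dense sequence $(v_k)$ in $H$. The quantities $\sup f$, $R_f(u)$ and
$\inf R_f$ do not change when the variable is restricted to the points $v_k$
(for the second, because $B_f$ is open). For $f=f_y$ they are therefore Borel
functions of $y$. So is the least index $k=k(j,y)$ such that
$R_{f_y}(v_k)<\inf R_{f_y}+1/j$. As $z(f_y)=\lim_j v_{k(j,y)}$, we get (ii).
\end{proof}

\subsection{The Gaussian representation}
Regard $H$ as a real Hilbert space. In the complexification of
$\bigoplus_{k\ge0}H^{\otimes k}$, put
$$\phi(v)=e^{-\|v\|^2}\bigoplus_{k\ge0}\sqrt{2^k/k!}\;v^{\otimes k},
\qquad\text{so that}\qquad
\langle\phi(v),\phi(w)\rangle=e^{-\|v-w\|^2}.$$
Thus $\phi$ is a continuous map into the unit sphere. Let $K$ be the closed
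linear span of $\phi(H)$. Since the kernel is invariant under isometries, the
formula $\pi(g)\phi(v)=\phi(gv)$ defines a unitary representation $\pi$ of
$\Isom(H)$ on $K$.

\begin{prop}\label{key}
There is a Borel map $Z:K\setminus\{0\}\to H$ such that
$Z(\pi(g)\eta)=gZ(\eta)$ for all $g\in\Isom(H)$ and $\eta\neq0$.
\end{prop}

\begin{proof}
Put $f_\eta(v)=|\langle\eta,\phi(v)\rangle|$. This function is bounded and
continuous, and it is not zero if $\eta\ne0$. It tends to $0$ at infinity when
$\eta$ is a finite linear combination of vectors $\phi(w)$, and therefore for
all $\eta$, because $|f_\eta-f_{\eta'}|\le\|\eta-\eta'\|$. Moreover
$f_{\pi(g)\eta}=f_\eta\circ g^{-1}$. By Lemma \ref{centre}, the map
$Z(\eta)=z(f_\eta)$ has the required properties.
\end{proof}

\section{Property $T$}

\subsection{Definition}
A Borel section $\xi$ of $\h$ is a \emph{unit section} if $\|\xi(x)\|=1$ almost
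everywhere, and it is \emph{invariant} for $L$ if $c_L(\xi)=0$ almost
everywhere.

\begin{defn}[{\cite[Definitions 4.2 and 4.3]{ad}}]\label{T}
A representation $L$ \emph{almost has invariant unit sections} if there are
unit sections $\xi_n$ such that $c_L(\xi_n)\to0$ almost everywhere. The
measured groupoid $G$ has \emph{property $T$} if every such representation
has an invariant unit section.
\end{defn}

\subsection{Cohomological characterization}
Both implications use the following observation. Let $\zeta_1,\zeta_2,\dots$ be
invariant sections for representations $L_1,L_2,\dots$, and suppose that at
almost every $x$ they do not all vanish. Then the Borel function
$N(x)=\min\{n:\zeta_n(x)\neq0\}$ is defined almost everywhere, and
\begin{equation}\label{first}
N(r(\ga))=N(s(\ga))\quad\text{for almost every }\ga,
\end{equation}
since the operators $L_n(\ga)$ preserve norms.

\begin{thm}\label{suf}
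Let $G$ be a measured groupoid such that $H^1(G,L)=0$ for every representation
$L$. Then $G$ has property $T$.
\end{thm}

\begin{proof}
Let $L$ have unit sections $\xi_n$ with $c_L(\xi_n)\to0$ almost everywhere.
After passing to a subsequence, the set $\{\|c_L(\xi_n)\|>2^{-n}\}$ has measure
at most $2^{-n}$ for the probability measure $h\nu$. By the Borel--Cantelli
lemma, the set
$$S=\Big\{\ga:\sum_n\|c_L(\xi_n)(\ga)\|^2<+\infty\Big\}$$
is conull. It is closed under multiplication by \eqref{coc}, so it contains an
inessential reduction. Hence $b=\bigoplus_nc_L(\xi_n)$, extended by $0$ off $S$,
is a cocycle for $L\oplus L\oplus\cdots$.

By hypothesis, $b$ is the coboundary of a section $(\eta_n)$ of
$\h\oplus\h\oplus\cdots$. This means that every $\zeta_n=\xi_n-\eta_n$ is
invariant for $L$. For almost every $x$ we have $\|\xi_n(x)\|=1$ for all $n$,
whereas $\eta_n(x)\to0$, so the $\zeta_n(x)$ do not all vanish. By \eqref{first},
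$x\mapsto\zeta_{N(x)}(x)/\|\zeta_{N(x)}(x)\|$ is an invariant unit section.
\end{proof}

\begin{rem}
The cocycle $b$ is the almost everywhere limit of the coboundaries of the
sections $(\xi_1,\dots,\xi_n,0,\dots)$. So it suffices to assume that, for
every representation, the space of coboundaries is closed for convergence in
measure. This recovers \cite[Remark 4.9]{ad}.
\end{rem}

\begin{thm}\label{nec}
Let $G$ be a measured groupoid with property $T$. Then $H^1(G,L)=0$ for every
representation $L$ in a real or complex Hilbert bundle.
\end{thm}

\begin{proof}
Let $b$ be an $L$-cocycle, which we take strict by Lemma \ref{null}. We may add
to $L$ the trivial representation on $\ell^2$ and replace $b$ by $(b,0)$, for
if $(b,0)$ is a coboundary then so is $b$. All the fibres are then infinite
dimensional, so we may assume that the bundle is constant, with fibre $H$.

For $n\ge1$, the formula
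$$\alpha_n(\ga)v=L(\ga)v+\tfrac1n b(\ga)$$
defines a homomorphism $\alpha_n:G\to\Isom(H)$. The coefficients
$$\langle\pi(\alpha_n(\ga))\phi(v),\phi(w)\rangle=e^{-\|\alpha_n(\ga)v-w\|^2}$$
are Borel in $\ga$, so $\Pi=\bigoplus_n\pi\circ\alpha_n$ is a representation of
$G$ on $K\oplus K\oplus\cdots$. Let $e_n$ be the constant unit section given by
$\phi(0)$ in the $n$-th summand. For every $\ga$,
$$\|c_\Pi(e_n)(\ga)\|^2=2-2e^{-\|b(\ga)\|^2/n^2}\longrightarrow0 .$$
By property $T$, the representation $\Pi$ has an invariant unit section
$(\zeta_n)$. With $N$ as in \eqref{first}, define a Borel section almost
everywhere by
$$\xi(x)=N(x)\,Z\big(\zeta_{N(x)}(x)\big).$$
For almost every $\ga$, the integers $N(r(\ga))$ and $N(s(\ga))$ have a common
value $n$, and $\zeta_n(r(\ga))=\pi(\alpha_n(\ga))\zeta_n(s(\ga))$.
Proposition \ref{key} then gives
$$\xi(r(\ga))=n\,\alpha_n(\ga)Z\big(\zeta_n(s(\ga))\big)
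=L(\ga)\xi(s(\ga))+b(\ga).$$
Thus $b=c_L(\xi)$ almost everywhere.
\end{proof}

\section{Applications}

\subsection{Bounded cocycles}
The criterion \cite[Theorem 3.19]{ad} was not needed above, but it is of
independent interest. Its non-trivial implication is the $r$-discrete case of
the next statement. We write $G^x_E=G^x\cap s^{-1}(E)$, and recall that $G$ is
\emph{ergodic} if every invariant Borel subset of $X$ is null or conull.

\begin{prop}
Let $G$ be an ergodic measured groupoid, $b$ an $L$-cocycle, and $E\subset X$ a
Borel set of positive measure. If $b$ is $\lambda^x$-essentially bounded on
$G^x_E$ for almost every $x\in E$, then $b$ is a coboundary.
\end{prop}

\begin{proof}
As in Theorem \ref{nec}, we assume that $b$ is strict and that the bundle is
constant with fibre $H$. Let $\alpha$ be the affine action. The set
$A=\{x:\lambda^x(G^x_E)=0\}$ is Borel and invariant, so $s^{-1}(A\cap E)$ is
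contained in the null set $r^{-1}(A)\cap s^{-1}(E)$. Since inversion preserves
null sets, $\mu(A\cap E)=0$.

Let $Y$ be the Borel set of those $x\notin A$ for which $b$ is essentially
bounded on $G^x_E$. It is invariant, because $b(\ga\delta)=\alpha(\ga)b(\delta)$,
and it contains almost all of $E$. Hence it is conull. For $x\in Y$ put
$$f_x(v)=\esssup_{\delta\in G^x_E}e^{-\|v-b(\delta)\|^2}.$$
This is Lipschitz in $v$ and Borel in $x$, and $f_x\in\cF$. Invariance of the
Haar system gives $f_{r(\ga)}=f_{s(\ga)}\circ\alpha(\ga)^{-1}$ on $G|_Y$. By
Lemma \ref{centre}, $x\mapsto z(f_x)$ is an invariant section for $\alpha$.
\end{proof}

\subsection{Measure preserving actions}
For ergodic actions of countable groups, the following result is
\cite[Corollary 5.16(ii)]{ad}.

\begin{prop}
Let a second countable locally compact group $\Gamma$ act on a probability
space $(X,\mu)$, preserving $\mu$. If the groupoid $X\rtimes\Gamma$ has
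property $T$, then $\Gamma$ is a Kazhdan group.
\end{prop}

\begin{proof}
View $\Gamma$ as a measured groupoid with one unit, and let $\alpha$ be a Borel
affine isometric action of $\Gamma$ on $H$. Theorem \ref{nec}, applied to
$(x,g)\mapsto\alpha(g)$, yields a Borel map $\xi:X\to H$ with
$\xi(x)=\alpha(g)\xi(g^{-1}x)$ for almost every $(x,g)$. By dominated
convergence, the function
$$f(v)=\int_X e^{-\|v-\xi(x)\|^2}\,d\mu(x)$$
belongs to $\cF$. As $\mu$ is invariant, $f\circ\alpha(g)^{-1}=f$ for almost
every $g$, and these $\alpha(g)$ fix $z(f)$. By Lemma \ref{null} and Theorem
\ref{suf}, $\Gamma$ satisfies Definition \ref{T}. This implies Kazhdan's
property, since a vector fixed by almost every element of $\Gamma$ is fixed by
all of them.
\end{proof}

\end{document}
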